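# MÜNTZ SPACES AND REMEZ INEQUALITIES ON SETS OF MEASURE ZERO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<d\le 1$. We show that a Müntz space satisfies a bounded Remez type inequality on sets of positive $d$-dimensional Hausdorff content if and only if $\sum n^{d-1}|\lambda_n|^{-d}<\infty$. The exponents may be complex numbers in a sector. We deduce a Müntz theorem for Cantor sets, and prove that the classical criterion fails on every nonempty compact set of measure zero.

## 1. Introduction

For $0=\lambda_0<\lambda_1<\cdots$, Müntz's Theorem says that $M(\Lambda):=\operatorname{span}\{x^{\lambda_0},x^{\lambda_1},\dots\}$ is dense in $C[0,1]$ exactly when $\sum_{n\ge1}1/\lambda_n=\infty$. Borwein and Erdélyi carried this criterion over to all compact sets of positive measure by means of the following inequality, announced in [2] and proved in [3]. We write $m$ for Lebesgue measure and $\|p\|_A:=\sup_A|p|$.

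**Theorem.** *If $\sum_{n\ge1}1/\lambda_n<\infty$ and $s>0$, there is $c=c(\Lambda,s)$ such that $\|p\|_{[0,\varrho]}\le c\|p\|_A$ whenever $p\in M(\Lambda)$, $A\subset[\varrho,1]$ and $m(A)\ge s$.*

There are versions in $L^q$ [3], with real exponents of either sign [4], and with explicit constants [5]; see [17] for recent applications. All of these concern real exponents and sets of positive measure. Countable compact sets are treated in [1]. Inequalities of Turán–Nazarov type [13] are known on thinner sets [8, 16], but their constants grow with the number of exponents and so give no bound on $M(\Lambda)$.

We determine when the inequality survives on sets of dimension $d$. From now on coefficients and functions are complex, and $\Lambda=\{\lambda_n\}_{n=0}^\infty$ consists of distinct complex numbers with

$$0=\lambda_0<|\lambda_1|\le|\lambda_2|\le\cdots\to\infty,\qquad |\arg\lambda_n|\le\theta<\pi/2\quad(n\ge1).\tag{1.1}$$

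For $0<d\le1$, the Hausdorff content $\mathcal H^d_\infty(A)$ is the infimum of $\sum|I_i|^d$ over all countable covers of $A$ by intervals. Thus $\mathcal H^1_\infty$ is outer Lebesgue measure. The condition that takes the place of Müntz's is

$$\sum_{n=1}^\infty\frac{n^{d-1}}{|\lambda_n|^{d}}<\infty.\tag{1.2}$$

In Section 2 we prove that (1.2) implies the Remez type inequality with $\mathcal H^d_\infty$ in place of $m$. The case of $d=1$ and real exponents is the theorem above, which we do not use.

In Section 3 we show that (1.2) is also necessary. If $|\lambda_n|/n$ is nondecreasing, (1.2) decides denseness on each individual Ahlfors regular set of dimension $d$. For example, let $\beta>0$. Then the span of

$$1,\qquad x^{\,n\log^\beta(n+1)}\quad(n\ge1)$$

is dense in the continuous functions on the middle-third Cantor set if and only if $\beta\le\log3/\log2$, whereas on $[0,1]$ the condition is $\beta\le1$. We also show that the compact sets of positive measure are the only ones on which Müntz's criterion holds for all $\Lambda$.

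Section 4 extends the solution in [2, 3] of Newman's problem on products [14] to all compact sets of positive Hausdorff dimension.

The proof in Section 2 removes the exponents one dyadic block at a time. Playing an interpolation cost against the decay of high frequencies is an idea of Lebeau and Robbiano [11]. In control theory it has been used with measurable time sets [15] and with fractal sets in space [10]. Our local estimates are of the standard Cartan–Turán kind; compare [7, 13]. Section 3 starts from the classical duality argument and Carleman's formula.

Throughout, we put

$$N(r):=\#\{n\ge0:|\lambda_n|\le r\},\qquad \varepsilon_j:=2^{-j}N(2^j)\quad(j\ge0).$$

Substituting $N(r)^d=\sum_{|\lambda_n|\le r}((n+1)^d-n^d)$ and changing the order of summation shows that (1.2) is equivalent to

$$\sum_{j=0}^\infty\varepsilon_j^d<\infty.\tag{1.3}$$

## 2. Bounded Remez type inequality with Hausdorff content

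The classical Remez inequality has a constant that depends on the degree. The constant in our main result is independent of the number of terms.

**Theorem 2.1.** *Let $0<d\le1$ and $s>0$, and assume (1.1) and (1.2). There is a constant $c$, depending only on $\Lambda$, $d$ and $s$, such that*

$$\|p\|_{[0,\varrho]}\le c\|p\|_A$$

*for all $p\in M(\Lambda)$, all $\varrho\in[0,1]$, and all $A\subset[\varrho,1]$ with $\mathcal H^d_\infty(A)\ge s$.*

We work in the variable $t=-\log x$, with the translation invariant spaces

$$\mathcal E_R:=\operatorname{span}\{e^{-\lambda_kt}:|\lambda_k|\le R\}.$$

A *$d$-measure* is a positive, compactly supported measure $\mu$ on $\mathbb R$ with $\mu(I)\le|I|^d$ for every interval $I$. Such a measure has no atoms. By Frostman's lemma [12, Theorem 8.8], every compact $F\subset\mathbb R$ carries a $d$-measure of mass at least $c_0\mathcal H^d_\infty(F)$, where $c_0>0$ is absolute. In the next three lemmas, $C$ denotes constants depending only on $d$.

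**Lemma 2.2.** *Let $f$ be entire, with $|f(w)|\le1$ for $|w|\le2$ and $|f(w_0)|\ge e^{-H}$ for some $|w_0|\le1$. If $\mu$ is a $d$-measure on $[-1,1]$ of mass at least $\gamma\in(0,1]$, then $\|f\|_{\operatorname{supp}\mu}\ge(\gamma/e)^{CH}$.*

*Proof.* We may assume that the mass is $\gamma$. In the disc $|w|<2$ write $-\log|f|=h+\sum_kG(\cdot,\zeta_k)$, where $h\ge0$ is harmonic, the $\zeta_k$ are the zeros of $f$, and

$$G(w,\zeta)=\frac12\log\left(1+\frac{(4-|w|^2)(4-|\zeta|^2)}{4|w-\zeta|^2}\right).$$

This formula gives $2-|\zeta|\le CG(w_0,\zeta)$. Treating $|\zeta|\le3/2$ and $|\zeta|>3/2$ separately, it also gives $G(t,\zeta)\le C(2-|\zeta|)\log(4/|t-\zeta|)$ for $t\in[-1,1]$. With Harnack's inequality we obtain

$$-\log|f(t)|\le9h(w_0)+C\sum_kG(w_0,\zeta_k)\log\frac4{|t-\zeta_k|}.$$

For $|\zeta|<2$,

$$\frac1\gamma\int\log\frac4{|t-\zeta|}\,d\mu(t)\le\frac1\gamma\int_0^4\min\{\gamma,(2r)^d\}\frac{dr}r\le C\log\frac e\gamma.$$

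Since $h(w_0)+\sum_kG(w_0,\zeta_k)\le H$, the $\mu$-average of $-\log|f|$ is at most $CH\log(e/\gamma)$. □

**Lemma 2.3.** *Let $R>0$, $n=N(R)$, $\varepsilon=n/R$, $g\in\mathcal E_R$ and $\tau\in\mathbb R$. Put $S:=\max\{|g(z)|:z\in\mathbb C,\ |z-\tau|\le\varepsilon\}$.*

(a) *If $\mu$ is a $d$-measure with $\mu([\tau-\varepsilon,\tau])\ge\gamma\varepsilon^d$, where $0<\gamma\le1$, then $S\le(e/\gamma)^{Cn}\|g\|_{\operatorname{supp}\mu}$.*

(b) *There is $\tilde g\in\mathcal E_{R/2}$ such that*

$$|g(t)-\tilde g(t)|\le2\left(\frac{48}{\cos\theta}\right)^nS\exp\left(-\frac{R(t-\tau)\cos\theta}4\right),\qquad t\ge\tau.$$

*Proof.* Assume $\tau=0$ and $g\ne0$. Write $g(z)=\sum_{k<n}a_ke^{-\lambda_kz}$ and $P(\zeta):=\prod_{k<n}(\zeta-\lambda_k)$. Define a polynomial $Q$ by

$$\frac{Q(\zeta)}{P(\zeta)}=\sum_{k<n}\frac{a_k}{\zeta-\lambda_k}=\sum_{i=0}^\infty\frac{(-1)^ig^{(i)}(0)}{\zeta^{i+1}},\qquad|\zeta|>R.$$

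The polynomial part of $P(\zeta)\zeta^{-i-1}$ vanishes for $i\ge n$. For $i<n$ its modulus on $|\zeta|=2R$ is at most $(3R)^n(2R)^{-i-1}$, because the coefficients of $P$ are dominated by those of $(\zeta+R)^n$. For $i<n$, Cauchy's estimate gives $|g^{(i)}(0)|\le i!\,\varepsilon^{-i}S\le R^iS$. Therefore

$$|Q(\zeta)|\le3^nR^{n-1}S,\qquad|\zeta|\le2R.\tag{2.1}$$

On $|\zeta|=2R$ we have $|P(\zeta)|\ge R^n$, so

$$|g(z)|=\left|\frac1{2\pi i}\int_{|\zeta|=2R}\frac{Q(\zeta)}{P(\zeta)}e^{-\zeta z}\,d\zeta\right|\le2\cdot3^nSe^{2R|z|}.$$

For $|z|\le2\varepsilon$ this is at most $e^{6n}S$. Part (a) follows from Lemma 2.2 with $f(w)=g(\varepsilon w)/(e^{6n}S)$, $H=6n$, and the $d$-measure $B\mapsto\varepsilon^{-d}\mu(\varepsilon B\cap[-\varepsilon,0])$.

By Chebyshev's theorem, a monic polynomial of degree $n$ attains modulus at least $(\ell/4)^n$ on every interval of length $\ell$. Hence there is $\sigma\in[\frac14R\cos\theta,\frac12R\cos\theta]$ with

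$$\prod_{k<n}|\sigma-\operatorname{Re}\lambda_k|\ge(R\cos\theta/16)^n.$$

Let $\tilde g$ be the sum of the terms of $g$ with $\operatorname{Re}\lambda_k<\sigma$. By (1.1), $\tilde g\in\mathcal E_{R/2}$. The difference $g-\tilde g$ is given by the same integral as above, taken over the boundary of $\{|\zeta|<2R,\ \operatorname{Re}\zeta>\sigma\}$. This contour has length at most $4\pi R$. On it, $|P|\ge(R\cos\theta/16)^n$ and $|e^{-\zeta t}|\le e^{-\sigma t}$ for $t\ge0$. Now (2.1) gives (b). □

The next lemma halves the range of the exponents, at the price of a portion of the set of mass comparable to $\varepsilon^d$.

**Lemma 2.4.** *There is an integer $K=K(d,\theta)\ge2$ with the following property. Let $R$, $n$, $\varepsilon$, $g$ be as in Lemma 2.3, and let $\mu$ be a $d$-measure on a compact set $F$ with $\mu([a,b])\ge2K\varepsilon^d$. Then some $\tilde g\in\mathcal E_{R/2}$ satisfies*

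$$\|g-\tilde g\|_{[b,\infty)}\le e^{-n}\|g\|_{F\cap[a,b]}.$$

*Proof.* Restrict $\mu$ to $[a,b]$. Since $\mu([b-K\varepsilon,b])\le K\varepsilon^d$, at least $\varepsilon^d$ of the mass lies to the left of $b-K\varepsilon$. As $\sum_{k\ge K}k^{-2}<1$, there is an integer $k\ge K$ with

$$\mu([b-(k+1)\varepsilon,\,b-k\varepsilon])\ge k^{-2}\varepsilon^d.$$

Apply both parts of Lemma 2.3 with $\tau=b-k\varepsilon$ and $\gamma=k^{-2}$. For $t\ge b$ we have $R(t-\tau)\ge kn$, so

$$\|g-\tilde g\|_{[b,\infty)}\le\left(\frac{96}{\cos\theta}(ek^2)^Ce^{-k\cos\theta/4}\right)^n\|g\|_{F\cap[a,b]}.$$

If $K$ is large enough, the expression in parentheses is at most $1/e$ for all $k\ge K$. □

*Proof of Theorem 2.1.* We may assume that $A$ is closed and $s\le1$. Put $\xi:=(s/2)^{1/d}$ and $L:=\log(1/\xi)$. The set $A\cap[\xi,1]$ has content at least $s/2$. Since $t\mapsto e^{-t}$ is 1-Lipschitz on $[0,\infty)$, so does

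$$F:=\{-\log x:x\in A\cap[\xi,1]\}\subset[0,L].$$

Let $\mu$ be a $d$-measure on $F$ of mass at least $c_0s/2$. Put $T:=\max F$ and $f(t):=p(e^{-t})$. Since $\varrho\le e^{-T}$, it suffices to prove $\|f\|_{[T,\infty)}\le c\|f\|_F$.

By (1.3), there is $j_0=j_0(\Lambda,d,s)$ with $2K\sum_{j>j_0}\varepsilon_j^d\le c_0s/4$. Take $J>j_0$ with $f\in\mathcal E_{2^J}$, and choose points

$$\min F=a_J<a_{J-1}<\cdots<a_{j_0}<T,\qquad\mu([a_j,a_{j-1}])=2K\varepsilon_j^d.$$

Starting from $g_J:=f$, we define $g_j\in\mathcal E_{2^j}$ for $j=J-1,\dots,j_0$. If $N(2^j)=N(2^{j-1})$, let $g_{j-1}:=g_j$ and $\eta_j:=0$. Otherwise let $g_{j-1}$ be given by Lemma 2.4 for $g_j$ and $[a_j,a_{j-1}]$, and put $\eta_j:=e^{-N(2^j)}$. The integers $N(2^j)$ arising in the second case are distinct, so $\sum\eta_j\le1$.

With $B_j:=\|g_j\|_{F\cap[a_j,\infty)}$ we have

$$\|g_j-g_{j-1}\|_{[a_{j-1},\infty)}\le\eta_jB_j,\qquad B_{j-1}\le(1+\eta_j)B_j.$$

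Consequently

$$B_j\le e\|f\|_F\quad(j_0\le j\le J),\qquad\|f-g_{j_0}\|_{[T,\infty)}\le e\|f\|_F.\tag{2.2}$$

It remains to estimate $g_{j_0}$. Put $\varepsilon:=\varepsilon_{j_0}$, and restrict $\mu$ to $[a_{j_0},T]$, where it has mass at least $c_0s/4$. This interval is covered by at most $1+L/\varepsilon$ intervals $[\tau-\varepsilon,\tau]$ with $\tau\le T$. One of them has mass at least $\gamma\varepsilon^d$, where $\gamma=\gamma(\Lambda,d,s)\in(0,1]$. For this $\tau$, Lemma 2.3(a) gives

$$\max_{|z-\tau|\le\varepsilon}|g_{j_0}(z)|\le c_1(\Lambda,d,s)B_{j_0}.$$

Both $\max_{|z|\le\varepsilon}|g(z)|$ and $\|g\|_{[0,\infty)}$ are norms on the fixed finite-dimensional space $\mathcal E_{2^{j_0}}$, so they are equivalent. Applying this to $g_{j_0}(\tau+\cdot)$ yields $\|g_{j_0}\|_{[T,\infty)}\le c_2(\Lambda,d,s)B_{j_0}$. Together with (2.2), this proves the theorem. □

## 3. Müntz's Theorem on compact sets of measure zero

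A compact set $E\subset[0,1]$ is *$d$-regular* if it is the support of a probability measure $\nu$ with

$$C^{-1}r^d\le\nu([x-r,x+r])\le Cr^d,\qquad x\in E,\ 0<r\le1.$$

Such a set can be covered by $O(\delta^{-d})$ intervals of length $\delta$, for $0<\delta\le1$. Also, $\mathcal H^d_\infty(B)$ is at least a fixed positive multiple of $\nu(B)$ for Borel sets $B$. There are $d$-regular sets for every $d\in(0,1]$. The middle-third Cantor set is one, with $d=\log2/\log3$.

**Theorem 3.1.** *Assume (1.1), let $0<d\le1$, and let $E$ be $d$-regular with measure $\nu$. The following are equivalent.*

(i) *Condition (1.2) holds.*

(ii) *The conclusion of Theorem 2.1 holds for every $s>0$.*

(iii) *For every compact $A\subset[0,\infty)$ with $\mathcal H^d_\infty(A)>0$, the space $M(\Lambda)$ is not dense in $C[A]$.*

(iv) *$M(\Lambda)$ is not dense in the $\nu$-measurable functions with respect to convergence in measure.*

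**Theorem 3.2.** *Assume (1.1), let $E$ be $d$-regular, and suppose that $|\lambda_n|/n$ is nondecreasing for $n\ge1$. Then $M(\Lambda)$ is dense in $C[E]$ if and only if $\sum_{n\ge1}n^{d-1}|\lambda_n|^{-d}=\infty$.*

We do not determine the exact criterion for denseness in $C[E]$, for one fixed $E$, without the monotonicity assumption. Theorem 3.1 needs no such assumption.

**Theorem 3.3.** *Let $A\subset[0,\infty)$ be nonempty and compact, with $m(A)=0$. There are integers $0=\lambda_0<\lambda_1<\cdots$ such that $\sum_{n\ge1}1/\lambda_n<\infty$ and $M(\Lambda)$ is dense in $C[A]$.*

Dilations preserve $M(\Lambda)$, so in the proofs we may take $A\subset[0,1]$. All three theorems rest on the following geometric consequence of non-denseness.

**Proposition 3.4.** *Assume (1.1), and let $A\subset[0,1]$ be compact. If $M(\Lambda)$ is not dense in $C[A]$, there are $c>0$ and points $x_j\in[0,1]$ such that*

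$$x_{j+1}-x_j\ge c\,\bigl(\operatorname{dist}(x_j,A)+\varepsilon_j\bigr),\qquad j\ge0.\tag{3.1}$$

*Proof.* Some complex measure on $A$ of total variation 1 annihilates $M(\Lambda)$. It is not concentrated at $0$, because it annihilates the constants. Transfer its restriction to $(0,1]$ to a measure $\mu\ne0$ on the closed set $F:=\{-\log x:x\in A,\ x>0\}$. Then

$$\Phi(z):=\int_Fe^{-zt}\,d\mu(t),\qquad\operatorname{Re}z>0,$$

is analytic, bounded by 1, not identically zero, and vanishes at $\lambda_1,\lambda_2,\dots$.

The canonical factorization of bounded analytic functions [9, Chapter II] gives

$$-\log|\Phi(z)|=b_\infty\operatorname{Re}z+\int U(z,\zeta)\,d\omega(\zeta).\tag{3.2}$$

Here $b_\infty\ge0$, and $\omega$ is a positive measure on the closed right half-plane with $\int(1+|\zeta|^2)^{-1}d\omega<\infty$. It has mass at least $\operatorname{Re}\lambda_n$ at each $\lambda_n$. The kernel is

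$$U(z,\zeta)=\frac1{\operatorname{Re}\zeta}\log\left|\frac{z+\bar\zeta}{z-\zeta}\right|\quad(\operatorname{Re}\zeta>0),\qquad U(z,\zeta)=\frac{2\operatorname{Re}z}{|z-\zeta|^2}\quad(\operatorname{Re}\zeta=0).$$

We use two properties of $U$:

$$U(z,\zeta)\ge\frac{2\operatorname{Re}z}{(|z|+|\zeta|)^2},\qquad\frac2{\pi r}\int_{-\pi/2}^{\pi/2}U(re^{i\varphi},\zeta)\cos\varphi\,d\varphi=\frac2{\max(r,|\zeta|)^2}.\tag{3.3}$$

The first follows from $|z+\bar\zeta|^2-|z-\zeta|^2=4\operatorname{Re}z\operatorname{Re}\zeta$ and $-\log(1-y)\ge y$. The second is the identity underlying Carleman's formula, and is obtained by expanding in powers of $z$ or $1/z$.

Define

$$b(r):=b_\infty+2\int\frac{d\omega(\zeta)}{(r+|\zeta|)^2},\qquad D(r):=r\int\frac{d\omega(\zeta)}{(r+|\zeta|)^3},\qquad\kappa:=\frac{\cos\theta}{27}.$$

Comparing integrands, and then keeping only the masses at those $\lambda_n$ with $r<|\lambda_n|\le2r$, we get

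$$b(r)-b(2r)\ge D(r)\ge\kappa\,\frac{N(2r)-N(r)}r.\tag{3.4}$$

We claim that

$$\operatorname{dist}(b(r),F)\le120D(r)+15/r.\tag{3.5}$$

Write $b=b(r)$ and $\ell=\operatorname{dist}(b,F)$, and suppose $\ell>0$. By (3.2) and (3.3), the function $\Psi(z):=e^{bz}\Phi(z)$ has modulus at most 1 for $|z|\le r$, $\operatorname{Re}z>0$. Split $\Psi=\Psi_++\Psi_-$ by integrating $e^{z(b-t)}$ over $t\ge b+\ell$ and over $t\le b-\ell$, respectively. Then $\Psi_-$ is entire, and

$$|\Psi_+(z)|\le e^{-\ell\operatorname{Re}z}\quad(\operatorname{Re}z\ge0),\qquad|\Psi_-(z)|\le e^{\ell\operatorname{Re}z}\quad(\operatorname{Re}z\le0).$$

Hence $\log|\Psi_-(z)|\le\log2+\ell\min(\operatorname{Re}z,0)$ on the whole circle $|z|=r$. The mean of $\min(\operatorname{Re}z,0)$ on this circle is $-r/\pi$, and the Poisson kernel is at least $1/3$ at points with $|z|\le r/2$. By subharmonicity, $|\Psi_-(z)|\le2e^{-\ell r/(3\pi)}$ for $|z|\le r/2$. It follows that

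$$\log|\Psi(z)|\le\log3-\frac\ell5\operatorname{Re}z,\qquad|z|=r/2,\ \operatorname{Re}z>0.$$

Take the weighted mean in (3.3) of this inequality, at radius $r/2$. The mean of $\operatorname{Re}z$ is 1, and the mean of $\log3$ is less than $3/r$. Thus

$$\frac\ell5\le\frac3r+2\int\left(\frac1{\max(r/2,|\zeta|)^2}-\frac1{(r+|\zeta|)^2}\right)d\omega(\zeta).$$

With $u=\max(r/2,|\zeta|)$ and $v=r+|\zeta|$ we have $0\le v-u\le r$ and $v\le3u$. So the integrand is at most $12r/v^3$, and (3.5) follows.

Finally, put $t_j:=b(2^j)+\kappa\varepsilon_j>0$ and $D_j:=D(2^j)$. By (3.4), $D_j\ge\kappa(2\varepsilon_{j+1}-\varepsilon_j)$ and

$$t_j-t_{j+1}\ge D_j+\kappa(\varepsilon_j-\varepsilon_{j+1})\ge\tfrac12(D_j+\kappa\varepsilon_j).$$

Since $\varepsilon_j\ge2^{-j}$, (3.5) gives $\operatorname{dist}(t_j,F)\le120D_j+16\varepsilon_j$. Therefore

$$t_j-t_{j+1}\ge\frac\kappa{240}\bigl(\operatorname{dist}(t_j,F)+\varepsilon_j\bigr).$$

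The points $x_j:=e^{-t_j}$ satisfy (3.1) with $c=\kappa e^{-t_0}/240$. □

We shall use the following observation several times. If $\phi$ is positive and 1-Lipschitz on $[x,x']$, and $x'-x\ge c\phi(x)$, then

$$\int_x^{x'}\frac{dy}{\phi(y)}\ge\int_0^{c\phi(x)}\frac{dy}{\phi(x)+y}=\log(1+c).\tag{3.6}$$

**Lemma 3.5.** *Assume (1.1), and let $E$ be $d$-regular with measure $\nu$. If (1.2) fails, then for every $\eta\in(0,1)$ there is a compact $A\subset E$ such that $\nu(A)\ge1-\eta$ and $M(\Lambda)$ is dense in $C[A]$.*

*Proof.* If $\{\varepsilon_j\}$ is unbounded, (3.1) is impossible and we can take $A=E$. So assume that it is bounded.

It suffices to find, for each $c\in(0,1]$ and $\eta\in(0,1)$, a compact $B\subset E$ with $\nu(E\setminus B)\le\eta$ such that no sequence in $[0,1]$ satisfies (3.1) with $B$ in place of $A$. Indeed, let $B_k$ correspond to $1/k$ and $2^{-k}\eta$, and put $A:=\bigcap_{k\ge1}B_k$. Since $\operatorname{dist}(x,A)\ge\operatorname{dist}(x,B_k)$, Proposition 3.4 shows that $M(\Lambda)$ is dense in $C[A]$.

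*Construction of $B$.* For $0<u\le1$ let $\chi(u):=\min\{x:\nu([0,x])\ge u\}$. Put $\chi(u):=0$ for $u\le0$ and $\chi(u):=\chi(1)$ for $u>1$. The function $\chi$ is nondecreasing, takes values in $E\cup\{0\}$, and carries Lebesgue measure on $(0,1]$ to $\nu$.

For $0<y\le1$, the covering property of $E$ shows that $\lfloor\chi/y\rfloor$ has at most $Cy^{-d}$ jumps. If $\chi(u+w)-\chi(u)>y$, then $[u,u+w]$ contains one of them. Hence

$$m(\{u:\chi(u+w)-\chi(u)>y\})\le Cwy^{-d},\qquad w,y>0,\tag{3.7}$$

the set being empty for $y>1$.

Put $q:=\sqrt{1+c}$ and $\alpha:=c(q-1)/(4q)\le c/4$. Let $w_j:=(\gamma\varepsilon_j)^d$, where $\gamma>0$ is so small that all $w_j\le1$. Since (1.3) fails, there is $J$ with $2\le\sum_{j=0}^Jw_j\le3$. Choose $v$ uniformly at random in $[-1,0]$, and set

$$y_j:=\chi\Bigl(v+\sum_{i<j}w_i\Bigr),\qquad L_j:=y_{j+1}-y_j.$$

Note that $y_0=0$. Call $j\in\{0,\dots,J\}$ *good* if

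$$L_i\le\alpha\varepsilon_jq^{|i-j|}\qquad\text{for all }i\in\{0,\dots,J\}.$$

By (3.7), the expectation of $\sum_{j\text{ not good}}w_j$ is at most

$$\sum_{j=0}^Jw_j\sum_{i=0}^J\frac{Cw_i}{(\alpha\varepsilon_j)^dq^{d|i-j|}}\le3C\left(\frac\gamma\alpha\right)^d\sum_{h\in\mathbb Z}q^{-d|h|}.$$

This is less than $\eta$ if $\gamma$ is small. Fix $v$ for which $\sum_{j\text{ not good}}w_j\le\eta$, and let

$$B:=E\cap\bigcup_{j\text{ good}}[y_j,y_{j+1}].$$

The consecutive intervals of lengths $w_0,\dots,w_J$ starting at $v$ cover $[0,1]$. Hence $\nu(E\setminus B)\le\eta$.

*No sequence satisfies (3.1) for $B$.* Suppose that $\{x_j\}\subset[0,1]$ does. We prove by induction over the good indices that

$$x_j\ge y_j-c\varepsilon_j/4.\tag{3.8}$$

Since $L_j\le c\varepsilon_j/4$ for good $j$, (3.8) and (3.1) imply

$$x_{j+1}\ge y_{j+1}+c\varepsilon_j/2.\tag{3.9}$$

Let $j$ be the first good index. Then $B\subset[y_j,1]$, so each step multiplies $(y_j-x_i)_+$ by at most $1-c\le q^{-2}$. Also

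$$y_j=\sum_{i<j}L_i\le\frac{\alpha\varepsilon_jq^{j+1}}{q-1}=\frac{c\varepsilon_jq^j}4.$$

This gives (3.8).

Next let $i<j$ be consecutive good indices, with (3.9) known for $i$. Put $h:=j-i-1$ and $\delta:=\frac c4\min(\varepsilon_i,\varepsilon_j)$. The interval $(y_{i+1},y_j)$ misses $B$. Since both $i$ and $j$ are good, its length is

$$\Delta=\sum_{i<l<j}L_l\le\alpha\min(\varepsilon_i,\varepsilon_j)\frac{q^{h+1}}{q-1}=\delta q^h.$$

If (3.8) fails for $j$, then $x_{i+1},\dots,x_j$ all lie in $[y_{i+1}+\delta,\,y_j-\delta]$. Apply (3.6) to these $h$ steps with $\phi(y)=\min(y-y_{i+1},y_j-y)$. We get

$$h\log(1+c)\le2\log\frac\Delta{2\delta}\le h\log(1+c)-2\log2,$$

a contradiction. This proves (3.8).

For the last good index $j$, (3.9) gives $x_{j+1}>\max B$. From then on, each step multiplies $x_l-\max B$ by at least $1+c$. This is impossible in $[0,1]$. □

*Proof of Theorem 3.1.* Theorem 2.1 is the implication (i) ⇒ (ii). Assume (ii).

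Let $A\subset[0,1]$ be compact with positive content. By countable subadditivity, there is $\varrho>\min A$ with $\mathcal H^d_\infty(A\cap[\varrho,1])>0$. By (ii), a continuous function that equals 1 at $\min A$ and vanishes on $[\varrho,1]$ is not a uniform limit on $A$ of elements of $M(\Lambda)$. This proves (iii).

Next choose $\varrho$ with $\nu([0,\varrho])=1/2$. Suppose that $p_k\in M(\Lambda)$ tends in measure to the indicator function of $[0,\varrho]$. For each $\delta>0$ and all large $k$, the set $\{x\in E\cap(\varrho,1]:|p_k(x)|\le\delta\}$ has $\nu$-measure at least $1/4$. Its content is therefore at least some $s>0$ independent of $k$ and $\delta$. By (ii), $p_k\to0$ uniformly on $[0,\varrho]$, a contradiction. This proves (iv).

If (i) fails, Lemma 3.5 shows that (iii) fails. Together with Lusin's theorem, it shows that (iv) fails as well. □

*Proof of Theorem 3.2.* If the series converges, apply Theorem 3.1. Conversely, suppose that $M(\Lambda)$ is not dense in $C[E]$, and let $\{x_j\}$ satisfy (3.1) with $A=E$. In particular, $\varepsilon_j\to0$.

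If $N(r)=n$, then $|\lambda_k|>kr/n$ for $k\ge n$. Hence $N(r')\le2nr'/r$ for $r'\ge r$. The nonincreasing sequence $\varepsilon_j^*:=\min_{i\le j}\varepsilon_i$ therefore satisfies $\varepsilon_j/2\le\varepsilon_j^*\le\varepsilon_j$.

For an interval $I\subset[0,1]$ and $0<\delta\le1$, we have

$$m(\{x\in I:\operatorname{dist}(x,E)\le\delta\})\le C(\delta^{1-d}\nu(I)+\delta).$$

To see this, discard the points within $3\delta$ of the ends of $I$. Take a maximal disjoint family of intervals $[y-\delta,y+\delta]\subset I$ with $y\in E$. It has at most $C\delta^{-d}\nu(I)$ members, and every remaining point is within $3\delta$ of one of their centres. Summing the estimate over $\delta=1,\frac12,\dots,2^{-k}$ with weights $2/\delta$ gives

$$\int_I\frac{dx}{\operatorname{dist}(x,E)+2^{-k}}\le C(2^{kd}\nu(I)+k),\qquad k\ge1.$$

The sets $W_k:=\{j:2^{-k}\le\varepsilon_j^*<2^{1-k}\}$, $k\ge1$, are finite blocks of consecutive integers, and they contain all large $j$. The intervals $I_k:=\bigcup_{j\in W_k}[x_j,x_{j+1}]$ do not overlap. By (3.6),

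$$\#W_k\log(1+c)\le C(2^{kd}\nu(I_k)+k).$$

Thus $\sum_k2^{-kd}\#W_k<\infty$, which gives (1.3). □

*Proof of Theorem 3.3.* For $0<\delta\le1/2$ let

$$V(\delta):=\int_0^1\frac{dx}{\operatorname{dist}(x,A)+\delta}\ge\frac12.$$

By dominated convergence, $\delta V(\delta)\to m(A)=0$ as $\delta\to0$. For $k\ge1$, choose $\delta_k\le1/2$ with $\delta_kV(\delta_k)\le2^{-k}$. Then choose disjoint blocks $W_k$ of $\lceil kV(\delta_k)\rceil$ consecutive integers such that $2^j\delta_k\ge1$ for $j\in W_k$.

Let $\Lambda$ consist of $0$ and, for each $k$ and each $j\in W_k$, of $\lceil2^j\delta_k\rceil$ integers from $(2^{j-1},2^j]$. Then

$$\sum_{n\ge1}\frac1{\lambda_n}\le4\sum_k\delta_k\#W_k\le4\sum_k(k+2)2^{-k}<\infty.$$

Also, $\varepsilon_j\ge\delta_k$ for $j\in W_k$. If $M(\Lambda)$ were not dense in $C[A]$, then (3.1) and (3.6) would give $\#W_k\log(1+c)\le V(\delta_k)$. This would mean $k\log(1+c)\le1$ for every $k$, which is impossible. □

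## 4. Products of Müntz spaces on sets of positive dimension

Write $M(\Lambda_1,\dots,\Lambda_k)$ for the set of products $p_1\cdots p_k$ with $p_i\in M(\Lambda_i)$. The passage from one factor to several follows [2], with content in place of measure.

**Theorem 4.1.** *Let $0<d\le1$ and $s>0$, and suppose that each of $\Lambda_1,\dots,\Lambda_k$ satisfies (1.1) and (1.2). There is $c=c(\Lambda_1,\dots,\Lambda_k,d,s)$ such that*

$$\|p\|_{[0,\varrho]}\le c\|p\|_A$$

*for all $p\in M(\Lambda_1,\dots,\Lambda_k)$ and all $A\subset[\varrho,1]$ with $\mathcal H^d_\infty(A)\ge s$.*

*Proof.* Let $c_i$ be the constant of Theorem 2.1 for $\Lambda_i$ and $s/k$. Let $p=p_1\cdots p_k$, and take $y\in[0,\varrho]$ with $p(y)\ne0$. Each set

$$\{x\in A:|p_i(x)|\le|p_i(y)|/(2c_i)\}$$

has content less than $s/k$, since otherwise Theorem 2.1 would give $|p_i(y)|\le|p_i(y)|/2$. Some $x\in A$ therefore lies outside all $k$ of these sets. For this $x$ we have $|p(y)|\le2^kc_1\cdots c_k|p(x)|$. □

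Newman [14] asked about products of a fixed number of polynomials in the monomials $x^{n^2}$. The squares satisfy (1.2) for every $d>0$. The argument for (ii) ⇒ (iii) in Theorem 3.1 therefore gives the following.

**Corollary 4.2.** *Let $\Lambda=\{n^2\}_{n=0}^\infty$ and $k\ge1$, and let $A\subset[0,\infty)$ be a compact set of positive Hausdorff dimension. Then the products of $k$ elements of $M(\Lambda)$ are not dense in $C[A]$.*
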